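\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ind}{ind}

\title[Optimal multiplicity for fractional linear equations]{Optimal multiplicity for fractional linear equations with Hardy potentials in the whole space}
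\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Fractional Schr\"odinger equations, Hardy potential, vanishing order, Morse index, Moutard transformation}
\subjclass{35A02, 35R11, 35P15, 35J75}

\begin{abstract}
We determine the vanishing orders at the origin of radial solutions of fractional Schr\"odinger equations in the whole space, with or without a Hardy term. If the possible exponents are labelled $0,1,2,\dots$, a finite set $J$ of labels occurs for some potential of radial Morse index $p$ if and only if $\sum_{j\in J}j\le p$. In particular, the uniqueness theorem of Frank, Lenzmann and Silvestre fails for non-monotone potentials, and the largest possible multiplicity of the $k$-th radial eigenvalue is $\lfloor(1+\sqrt{8k-7})/2\rfloor$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Throughout the paper $N\ge1$, $0<s<\min\{1,N/2\}$, and $\lambda$ is smaller than the Hardy constant $\Lambda_{N,s}:=2^{2s}\Gamma(\frac{N+2s}4)^2/\Gamma(\frac{N-2s}4)^2$. We study the equation
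\begin{equation}\label{eq:main}
(-\Delta)^su-\frac{\lambda}{|x|^{2s}}u=\V u\quad\text{in }\R^N.
\end{equation}
The potential $\V$ is real, radial, measurable and bounded outside every neighborhood of the origin. We assume that, for some $\alpha>0$,
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\V(x)=O(|x|^{-2s+\alpha})\quad\text{as }x\to0,\\
\text{either}\quad\lim_{|x|\to\infty}|x|^{2s}\V(x)=0\quad\text{or}\quad\limsup_{|x|\to\infty}\V(x)<0.
\end{gathered}
\end{equation}
Let $\mathcal D^{s,2}(\R^N)$ be the completion of $C_c^\infty(\R^N)$ in the norm $\|(-\Delta)^{s/2}u\|_{L^2}$. On the radial functions $u\in\mathcal D^{s,2}(\R^N)$ with $\int|\V|u^2<\infty$ we consider the quadratic form
\begin{equation}\label{eq:form}
\int_{\R^N}\Big(|(-\Delta)^{s/2}u|^2-\frac{\lambda}{|x|^{2s}}u^2-\V u^2\Big)\dd x.
\end{equation}
The elements of its kernel are the \emph{radial solutions} of \eqref{eq:main}. The \emph{index} of a form is the largest dimension of a subspace where it is negative definite. The index of \eqref{eq:form} is the \emph{radial Morse index} $\ind(\V)$.

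To describe solutions near the origin, we put
\[
b:=\frac{N-2s}2,\qquad a(y):=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)}\,(\sin y)^{1-2s}(\cos y)^{N-1},\quad 0<y<\frac\pi2,
\]
and we consider in $L^2((0,\pi/2);a)$ the form
\[
\int_0^{\pi/2}a\,(\phi'^2+b^2\phi^2)\dd y-\lambda\phi(0)^2.
\]
Up to the shift $b^2$, this is the eigenvalue problem on the half-sphere of Fall and Felli \cite[Section 2.1]{FF}, restricted to functions of the latitude. Hence it has a discrete positive spectrum $(\sigma_j^2)_{j\ge0}$, with an orthonormal basis of eigenfunctions $\phi_j$. Since $a$ and $1/a$ are integrable near $0$, an eigenfunction is determined by its eigenvalue and its value at $0$. Thus $\phi_j(0)\ne0$ and $0<\sigma_0<\sigma_1<\cdots$. We set
\[
\gamma_j:=\sigma_j-b.
\]
If $\lambda=0$, then $\phi_j$ is a polynomial of degree $j$ in $\cos^2y$ and $\gamma_j=2j$.

We say that a radial solution $u$ has \emph{order} $j$ if $|x|^{-\gamma_j}u(x)$ has a finite non-zero limit as $x\to0$. We denote by $J(\V)$ the set of the orders of the radial solutions of \eqref{eq:main}.

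\subsection{Main results}
Our first result bounds the sum of all the orders.

\begin{theorem}\label{thm:1}
Let $\V$ satisfy \eqref{H}. Then every non-trivial radial solution of \eqref{eq:main} has an order, the space of radial solutions has dimension $\#J(\V)$, and
\begin{equation}\label{eq:sum}
\sum_{j\in J(\V)}j\le\ind(\V)<\infty.
\end{equation}
\end{theorem}

There is no other restriction, even among smooth non-negative potentials.

\begin{theorem}\label{thm:2}
Let $J\subset\{0,1,2,\dots\}$ be finite and let $p\ge\sum_{j\in J}j$ be an integer. Then there is a radial potential $0\le\V\in C_c^\infty(\R^N\setminus\{0\})$ such that
\[
J(\V)=J\qquad\text{and}\qquad\ind(\V)=p.
\]
There is also a radial Schwartz function $\V$, positive in $\R^N\setminus\{0\}$, with these two properties.
\end{theorem}

For $\lambda=0$ we obtain the optimal multiplicity bound for radial bound states.

\begin{corollary}\label{cor}
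Let $\V\in L^\infty(\R^N)$ be radial and tend to $0$ at infinity. Let $E_1\le E_2\le\cdots$ be the negative eigenvalues of $(-\Delta)^s-\V$ in $L^2_{\rm rad}(\R^N)$, repeated with multiplicity. Then the multiplicity of $E_k$ is at most
\[
\Big\lfloor\frac{1+\sqrt{8k-7}}2\Big\rfloor .
\]
For every $k\ge1$, equality holds for some radial $0\le\V\in C_c^\infty(\R^N)$.
\end{corollary}

Frank, Lenzmann and Silvestre \cite[Theorem 1 and Corollary 1]{FLS} proved that, for $\lambda=0$ and a H\"older continuous, radially non-increasing $\V$, a bounded radial solution which vanishes at the origin and at infinity is trivial. Radial eigenvalues are then simple; see \cite{FW} for the second radial eigenvalue in a ball. Mainini, Ognibene and Volzone \cite{MOV} found a potential for which the equation, posed \emph{in the unit ball only}, has a non-trivial radial solution with $u=o(|x|^{\gamma_0})$. They left open whether monotonicity is needed in the whole space.

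Theorem \ref{thm:2} with $J=\{1\}$, or Corollary \ref{cor} with $k=2$, shows that it is needed. Moreover, Theorems \ref{thm:1} and \ref{thm:2} identify all possible sets of orders, for all the values of $N,s,\lambda$ considered in \cite{MOV}. Unlike those of \cite{MOV}, our solutions cannot have compact support, by unique continuation. The case $N=1$, $s\ge1/2$, which is allowed in \cite{FLS}, lies outside our setting.

We now outline the proofs. In Section \ref{sec:strip} the extension of Caffarelli and Silvestre \cite{CS} turns \eqref{eq:main} into a Robin problem on a strip. For two-dimensional problems of this kind, nodal arguments give multiplicity bounds which are linear in the index, see e.g.\ \cite{KKP}. To go beyond them, in Section \ref{sec:moutard} we deform the problem by iterated Moutard transformations \cite{AtN,TT}. We owe the idea of bounding multiplicities through such deformations to Chen, Long and Zhang \cite{CLZ}, who use pairs of eigenfunctions to obtain the sharp linear bound for plane domains. We use all pairs at once, including solutions which are singular at the origin. This gives a family with $\sum_{j\in J(\V)}j$ parameters, whose action on boundary values is affine. On the set of parameters where the maximum principle survives we then maximize a function, and its Hessian provides one negative direction for each parameter.

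In Section \ref{sec:points} we solve a matrix version of Theorem \ref{thm:2}, in a way which is stable under perturbations, following the method of Colin de Verdi\`ere \cite{CdV}. A reduction of narrow wells to a matrix was used by Andrews and Chen \cite{AC} to produce a second fractional eigenfunction with two sign changes on an interval. The main results are proved in Section \ref{sec:proofs}.

\section{Radial solutions on a strip}\label{sec:strip}

\subsection{The extended problem}
The extension of a function $u$ on $\R^N$ is
\begin{equation}\label{eq:poisson}
\mathcal U(x,z):=p_{N,s}\int_{\R^N}\frac{z^{2s}u(\xi)}{(|x-\xi|^2+z^2)^{N/2+s}}\dd\xi,\qquad z>0,
\end{equation}
where the kernel has unit mass. For radial $u$ we write $(|x|,z)=e^{-t}(\cos y,\sin y)$ and $U(t,y):=e^{-bt}\,\mathcal U(x,z)$. The function $U$ lives on $\Sigma:=\R\times(0,\pi/2)$, and the origin corresponds to $t=+\infty$. We call $\{y=\pi/2\}$ the \emph{axis}, and we denote traces by $\un U(t):=U(t,0)$. From now on $\nabla$, $\dive$ and $\Delta$ refer to the flat variables $(t,y)$. The extension equation becomes
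\begin{equation}\label{eq:int}
\dive(a\nabla U)=b^2aU.
\end{equation}
Solutions of \eqref{eq:int} are always meant to correspond to smooth functions in $\{z>0\}$. In particular, they are smooth up to the axis, where $\partial_yU=0$.

Let $\cE:=H^1(\Sigma;a)$, $v(t):=e^{-2st}\V(e^{-t})$ and $q:=\lambda+v$. On $\cE^q:=\{U\in\cE:\int|q|\un U^2<\infty\}$ we define
\[
Q(U,W):=\int_\Sigma a\,(\nabla U\cdot\nabla W+b^2UW)-\int_\R q\,\un U\,\un W .
\]
By \cite{CS}, see also \cite[Section 2]{FF}, the form \eqref{eq:form} equals $|\mathbb S^{N-1}|\,Q(U,U)$. Functions with zero trace are $Q$-orthogonal to extensions, and $Q$ is positive on them. Hence $Q$ has index $\ind(\V)$, and its kernel $K$ consists of the extensions of the radial solutions.

The form $Q_0$ corresponding to $v=0$ is coercive on $\cE$. By \eqref{H}, $v_+$ is bounded and vanishes at $\pm\infty$. Thus $Q$ is a compact perturbation of a coercive form on $\cE^q$. Its index and nullity are finite, and the Fredholm alternative holds.

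If $W\in C(\overline\Sigma)$ solves \eqref{eq:int}, we define the distribution
\begin{equation}\label{eq:flux}
\partial_\nu W:=\int_0^{\pi/2}a\,(b^2W-\partial_t^2W)\dd y=-\lim_{y\to0}a\,\partial_yW(\cdot,y)=\lim_{y\to0}\frac{\un W-W(\cdot,y)}{e(y)},
\end{equation}
where $e(y):=\int_0^y a^{-1}\sim Cy^{2s}$. The two equalities follow by integrating \eqref{eq:int} in $y$. We call $W$ \emph{admissible} if $\partial_\nu W\in L^\infty_{\rm loc}(\R)$, and then we put
\[
[W](t):=\|W\|_{L^\infty(\Sigma_t)}+\|\partial_\nu W\|_{L^\infty(t-1,t+1)},\qquad\Sigma_t:=(t-1,t+1)\times(0,\pi/2).
\]
We fix $\beta\in(s,\min\{1,2s\})$, so that $1+\beta>2s$. The next lemma collects known facts.

\begin{lemma}\label{lem:reg}
\begin{enumerate}[\rm(i)]
\item If $W$ is admissible, then
\[
|\nabla W(t,y)|\le C[W](t)\,y^{\beta-1},\qquad|\partial_yW(t,y)|\le C[W](t)\,y^{2s-1}.
\]
In particular, $W$ is locally $\beta$-H\"older continuous and has locally finite energy, and the limits in \eqref{eq:flux} hold weakly$^*$ in $L^\infty_{\rm loc}$.
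\item Let $W$ have locally finite energy and solve \eqref{eq:int} with $\partial_\nu W=q_1\un W+h$ weakly, where $q_1,h\in L^\infty_{\rm loc}$ and $q_1\le C_0$. Then $W$ is admissible and
\[
|W(t,y)|\le C(N,s,C_0)\big(\|W\|_{L^2(\Sigma_t;a)}+\|h\|_{L^\infty(t-1,t+1)}\big).
\]
\item If $W$ is admissible and $\un W=\partial_\nu W=0$ on an interval, then $W\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), translate to $t=0$ and return to the variables $(x,z)$. Let $h$ be the Neumann datum, cut off to the annulus $\{|t|<1\}$. A multiple of $\int h(\xi)(|x-\xi|^2+z^2)^{-b}\dd\xi$ has the same datum on the annulus, and it satisfies both estimates, by differentiation under the integral. The difference has zero Neumann datum. Finite energy solutions with zero Neumann datum have smooth even reflections, with local estimates \cite{STV}, and we reduce to this case by mollifying in $t$.

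The estimate in (ii) is the Moser bound for the subsolution $|W|$, see e.g.\ \cite[Proposition 2.6]{JLX}. Continuity then follows from the decomposition above. Part (iii) is \cite[Proposition 2.2]{R}, together with interior analyticity.
\end{proof}

Let $P$ denote the extension operator \eqref{eq:poisson} in the variables $(t,y)$. It is positive and commutes with translations. The integral \eqref{eq:poisson} converges for $u=|x|^\gamma$ if $-N<\gamma<2s$. Therefore $P(e^{\theta t})\asymp e^{\theta t}$ for $|\theta|<N/2+s$. For the weight
\[
\rho(t):=(\cosh t)^{-s-1/4}
\]
and for continuous $h$ we deduce that
\begin{equation}\label{eq:Prho}
P\rho\asymp\rho,\qquad\qquad Ph=o(\rho)\ \text{ if }\ h=o(\rho)\quad(|t|\to\infty).
\end{equation}
For $2s<\gamma\le2$ we shall use the barrier $Z_\gamma:=P\big(|t|^\gamma/(1+|t|^\gamma)\big)$. It is positive in $\overline\Sigma\setminus\{(0,0)\}$, and \eqref{eq:poisson} gives
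\begin{equation}\label{eq:barrier}
Z_\gamma(0,y)\le Cy^{2s}.
\end{equation}

\subsection{Behavior at the two ends}
Let $\cG\supset K$ be the space of weak solutions of \eqref{eq:int} with $\partial_\nu U=q\un U$ which belong to $H^1(\Sigma\cap\{t<T\};a)$ for every $T$. Its elements are admissible, and they may grow as $t\to+\infty$.

\begin{lemma}\label{lem:infty}
If $U\in\cG$, then $[U](t)\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reg}(ii), $m(t):=\|U\|_{L^\infty(\Sigma_t)}\to0$. This suffices if $q$ is bounded. Otherwise $-q\asymp e^{-2st}$ near $-\infty$. By \eqref{eq:flux}, $\partial_\nu Z_2$ is bounded and $\partial_\nu P1\ge0$. So, for a large $C$ and all very negative $t_0$, the function $Z:=Z_2(\cdot-t_0,\cdot)+Ce^{2st_0}P1$ satisfies $\partial_\nu Z\ge q\un Z$ for $|t-t_0|<1$. Since $q\le0$ there, the weak maximum principle gives $|U|\le C'm(t_0)Z$ in $\Sigma_{t_0}$. Hence $e^{-2st_0}|\un U(t_0)|\le C''m(t_0)$.
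\end{proof}

For $t\to+\infty$ we use the classical method of weighted spaces \cite{AN}. Part (i) below is contained in \cite{FF} for $C^1$ potentials with a gradient bound.

\begin{lemma}\label{lem:origin}
\begin{enumerate}[\rm(i)]
\item Let $U\in K$. Either $e^{\sigma_jt}U(t,\cdot)\to c\phi_j$ uniformly as $t\to+\infty$, for some $j$ and some $c\ne0$, or $U=O(e^{-\theta t})$ for every $\theta$. We say that $U$ has order $j$ or $\infty$, respectively.
\item Let $l\ge1$ and $\sigma_{l-1}<\theta<\sigma_l$, and let $K_l\subset K$ be the subspace of elements of order at least $l$. Then $K$ has codimension at least $l-\dim(K/K_l)$ in
\[
\{U\in\cG:[U](t)=O(e^{\theta t})\text{ as }t\to+\infty\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $L_0$ associated with $Q_0$ acts as $-\partial_t^2+\sigma_j^2$ on the coefficient of $\phi_j$. If $\theta\notin\{\pm\sigma_j\}_j$, then $|(\xi-i\theta)^2+\sigma_j^2|\asymp\xi^2+\sigma_j^2$ uniformly in $\xi\in\R$ and $j$. Hence $L_0:e^{\theta t}\cE\to e^{\theta t}\cE'$ is an isomorphism. If a datum belongs to two such spaces, the two solutions differ by a combination of those $e^{\pm\sigma_jt}\phi_j$ whose exponents lie between the two weights. Let $\eta(t)$ be smooth, with $\eta=0$ for $t\le T$ and $\eta=1$ for $t\ge T+1$.

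(i) If $\eta U\in e^{-\theta t}\cE$, then $L_0(\eta U)\in e^{-\theta't}\cE'$ for every $\theta'\le\theta+\alpha$, because $v=O(e^{-\alpha t})$. We start from $\theta=0$ and increase $\theta$ in small steps. Either this goes on indefinitely, or $\eta(U-ce^{-\sigma_jt}\phi_j)\in e^{-\theta t}\cE$ for some $c\neq0$ and $\theta>\sigma_j$. Lemma \ref{lem:reg}(ii) turns these bounds into pointwise ones.

(ii) Let $L_T$ be the operator with $v_T:=v\mathbf 1_{\{t>T\}}$ in place of $v$. For large $T$ it is coercive on $\cE$ and invertible from $e^{\theta t}\cE$ to $e^{\theta t}\cE'$. For $E$ in the span of $\{e^{\sigma_it}\phi_i\}_{i<l}$, put
\[
Y:=E+L_T^{-1}(v_T\un E),
\]
where $v_T\un E\in e^{\theta t}\cE'$ acts on traces. Then $L_TY=0$, and $Y$ has finite energy near $-\infty$. If $\eta Y\in\cE$, then $Y=0$ by coercivity. In that case $E\in e^{\theta t}\cE$, which forces $E=0$.

The functional $Q(\eta Y,\cdot)$ is supported in $\{T\le t\le T+1\}$. It vanishes at every $U\in K_l$: indeed $\eta U\in e^{-\theta t}\cE$, so we can test the equation of $U$ with truncations of $\eta Y$ and pass to the limit. After imposing $\dim(K/K_l)$ linear conditions on $E$, it vanishes on $K$. The Fredholm alternative then gives $Z\in\cE^q$ with $\eta Y+Z\in\cG$. This function has the required growth, and it belongs to $K$ only if $E=0$.
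\end{proof}

Since $\phi_j(0)\ne0$, this notion of order agrees with the one in the introduction.

\section{Moutard deformations and the Morse index}\label{sec:moutard}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:index}
Let $U_1,\dots,U_n\in\cG$ be linearly independent, with $[U_i](t)=O(e^{\theta_it})$ as $t\to+\infty$. Then
\[
\ind(\V)\ge\#\{(i,j):i<j,\ \theta_i+\theta_j<0\}.
\]
\end{proposition}

Let $\cA$ be the space of real skew-symmetric $n\times n$ matrices $A$ such that $A_{ij}=0$ whenever $\theta_i+\theta_j\ge0$. We have to show that $\ind(\V)\ge\dim\cA$.

Take $L>\max|\theta_i|$ and set $\rho_i(t):=\sup_{t'}e^{-L|t-t'|}[U_i](t')$. Then $\log\rho_i$ is Lipschitz, $\rho_i=O(e^{\theta_it})$ at $+\infty$, and $\rho_i\to0$ at $-\infty$ by Lemma \ref{lem:infty}. Therefore
\begin{equation}\label{eq:decay}
\rho_i(t)A_{ij}\rho_j(t)\to0\quad\text{as }|t|\to\infty,\quad\text{for all }A\in\cA.
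\end{equation}

We work in the Banach space $\cX$ of admissible functions with $\|W\|:=\sup[W]/\rho<\infty$. By \eqref{eq:flux} and \eqref{eq:Prho}, it contains $P\rho$ and $Pw$ for every $w\in C_c^\infty(\R)$. Since $\int|q|\rho^2<\infty$, Lemma \ref{lem:reg}(i) shows that $\cX$ embeds into $\cE^q$, and that
\begin{equation}\label{eq:green}
Q(W,W_1)=\int_\R(MW)\,\un{W_1}\quad\text{for }W,W_1\in\cX,\qquad\text{where }MW:=\partial_\nu W-q\un W.
\end{equation}

\subsection{The deformation}
For admissible $U,W$ we define the stream function
\[
S(U,W)(t,y):=\int_y^{\pi/2}a\,(W\partial_tU-U\partial_tW)\dd y'.
\]
By Lemma \ref{lem:reg}(i), it is continuous in $\overline\Sigma$ and bounded by $C[U][W]$. With the notation $(\xi_1,\xi_2)^\perp:=(-\xi_2,\xi_1)$, equation \eqref{eq:int} gives
\begin{equation}\label{eq:stream}
\nabla S=a\,(U\nabla^\perp W-W\nabla^\perp U),\qquad\un S'=\un U\,\partial_\nu W-\un W\,\partial_\nu U.
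\end{equation}
Let $\bU:=(U_i)_i$ and $\Psi:=(S(U_i,U_j))_{ij}$. For $W\in\cX$, let $\bS=\bS_W:=(S(U_i,W))_i$. All these stream functions vanish on the axis and at $t=-\infty$. By \eqref{eq:stream},
\begin{equation}\label{eq:bdry}
\un\Psi=0,\qquad\un\bS'=(MW)\,\un\bU,\qquad|S_i|+|\un{S_i}'|\le C\rho_i\,\rho\,\|W\|.
\end{equation}
For $(A,W)\in\cA\times\cX$ we put
\[
D:=\det(I+A\Psi),\qquad\Pi=\Pi_{A,W}:=\det\begin{pmatrix}I+A\Psi&A\bS\\ \bU^T&W\end{pmatrix}.
\]
Where $D\ne0$, the matrix $R:=(I+A\Psi)^{-1}A$ is skew-symmetric, and the \emph{Moutard transform} of $W$ is
\[
\wt W:=W-\bU^TR\,\bS=\Pi/D .
\]
Notice that $D=1$ on both sides of the strip. Conjugate the two matrices above by $\mathrm{diag}(\rho_1,\dots,\rho_n)$ and $\mathrm{diag}(\rho_1,\dots,\rho_n,1)$, respectively, and use \eqref{eq:decay}. This shows that $\Pi/\rho$ is bounded, that it depends continuously on $(A,W)$ in the uniform norm, and that
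\begin{equation}\label{eq:ends}
D\to1,\qquad\Pi=W+o(\rho)\qquad\text{as }|t|\to\infty.
\end{equation}

Equation \eqref{eq:moutard} below is the classical property of the transformation. We verify it in the present notation.

\begin{lemma}\label{lem:moutard}
We have $\Pi=0$ wherever $D=0$. In $\{D>0\}$,
\begin{equation}\label{eq:moutard}
\dive(a\nabla\wt W)=a\,(b^2-\Delta\log D)\,\wt W.
\end{equation}
On the axis $\partial_y\wt W=\kappa\wt W$, where $\kappa(t)$ is independent of $W$ and vanishes if $N\ge2$. Finally, where $D$ and $\Pi$ are positive,
\begin{equation}\label{eq:super}
\Delta\log\Pi\le b^2+\tfrac14|\nabla\log a|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $I+A\Psi$ is isomorphic to that of the skew-symmetric matrix $\left(\begin{smallmatrix}\Psi&I\\-I&A\end{smallmatrix}\right)$, so its dimension is even. If $D=0$, it thus contains a non-zero vector orthogonal to $\bU$, and $\Pi=0$.

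In $\{D>0\}$ let $(z_i):=R\bS$ and, summing over repeated indices,
\[
X:=\nabla W-z_i\nabla U_i,\qquad Y:=aR_{ij}U_i\nabla^\perp U_j,\qquad\Gamma:=aR_{ij}\nabla U_i\cdot\nabla^\perp U_j.
\]
From \eqref{eq:stream}, $\nabla R=-R(\nabla\Psi)R$ and $R_{ij}U_iU_j=0$ we obtain, in this order,
\begin{gather*}
\nabla z_i=aR_{ij}(U_jX^\perp-\wt W\nabla^\perp U_j),\qquad\nabla\wt W=X+\wt WY,\qquad\nabla\log D=-2Y,\\
a^{-1}\dive(aX)=(b^2+\Gamma)\wt W-X\cdot Y,\qquad a\dive(Y/a)=\Gamma+|Y|^2.
\end{gather*}
Therefore
\[
a^{-1}\dive(a\nabla\wt W)=\big(b^2+\Gamma+|Y|^2+a^{-1}\dive(aY)\big)\wt W=(b^2+2\dive Y)\wt W,
\]
which is \eqref{eq:moutard}. On the axis the second component of $X$ vanishes, and $\kappa$ is the second component of $Y$. Finally, \eqref{eq:moutard} gives
\[
\Delta\log(D\wt W)=b^2-\nabla\log a\cdot\nabla\log\wt W-|\nabla\log\wt W|^2,
\]
and \eqref{eq:super} follows.
\end{proof}

\subsection{The action on boundary values}
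The trace of $\wt W$ coincides with that of $W-T_AW$, where
\[
T_AW:=P\big(\un\bU^TA\,\un{\bS}\big).
\]
The operator $T_A$ depends linearly on $A$.

\begin{lemma}\label{lem:T}
The operator $T_A$ is compact on $\cX$, and $T_AW=o(\rho)$ as $|t|\to\infty$. The form $Q(T_A\cdot,\cdot)$ is symmetric on $\cX$, and it has infinite rank if $A\ne0$.
\end{lemma}

\begin{proof}
\emph{Compactness.} Let $\|W\|\le1$ and $H:=T_AW$. We write $\omega(t)$ for bounded functions, independent of $W$, which vanish at $\pm\infty$. By \eqref{eq:Prho}, \eqref{eq:decay} and \eqref{eq:bdry}, $|H|\le\omega\rho$. Given $t_0$, set
\begin{equation}\label{eq:Z}
Z:=H-\bU^TA\,\un\bS(t_0),\qquad m(t_0):=\|Z\|_{L^\infty(\Sigma_{t_0})}\le(\omega\rho)(t_0).
\end{equation}
Since $\un\bU^TA\,\un\bS'=0$ by \eqref{eq:bdry}, for $|t-t_0|\le1$ we have
\begin{equation}\label{eq:flat}
|\un Z(t)|=\Big|\int_{t_0}^t\big(\un\bU(t)-\un\bU(t')\big)^TA\,\un\bS'(t')\dd t'\Big|\le(\omega\rho)(t_0)\,|t-t_0|^{1+\beta}.
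\end{equation}
Choose $\vartheta<1$ with $\gamma:=\vartheta(1+\beta)>2s$, and let $m_1:=m^{1-\vartheta}(\omega\rho)^\vartheta\ge m$. Then $|\un Z(t)|\le m_1(t_0)|t-t_0|^\gamma$. Comparison with $Z_\gamma$ in $\Sigma_{t_0}$ and \eqref{eq:barrier} give $|Z(t_0,y)|\le Cm_1(t_0)y^{2s}$. On the other hand,
\begin{equation}\label{eq:quot}
Z(t_0,y)=H(t_0,y)-\un H(t_0)-\big(\bU(t_0,y)-\un\bU(t_0)\big)^TA\,\un\bS(t_0).
\end{equation}
We divide by $e(y)$ and let $y\to0$, regarding both sides as functions of $t_0$. By \eqref{eq:flux},
\begin{equation}\label{eq:fluxH}
\big|\partial_\nu H-(\partial_\nu\bU)^TA\,\un\bS\big|\le Cm_1.
\end{equation}
Thus $H$ is admissible and $[H]\le\omega\rho$.

By \eqref{eq:bdry}, a bounded sequence in $\cX$ has a subsequence along which $\un\bS$ converges locally uniformly. For differences of its terms, $H$ and $m$ then tend to zero locally uniformly. By \eqref{eq:fluxH} and the bound $[H]\le\omega\rho$, the images form a Cauchy sequence in $\cX$.

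\emph{Symmetry.} By \eqref{eq:green} and \eqref{eq:bdry}, $Q(T_AW,W_1)=\int_\R(\un\bS_{W_1}')^TA\,\un\bS_W$. This is symmetric, by an integration by parts and the skew-symmetry of $A$.

\emph{Rank.} Suppose that the form has finite rank. By \eqref{eq:green}, $T_A$ maps a subspace of finite codimension into $\ker M\subset K$, so $T_A$ has finite rank. By \eqref{eq:bdry}, the Volterra operator
\[
f\mapsto\int_0^t\un\bU(t)^TA\,\un\bU(t')f(t')\dd t'
\]
then has finite rank on the subspace $\{MW|_{(0,1)}:W\in\cX\}$ of $L^2(0,1)$.

This subspace is dense. Indeed, let $\varphi\in L^2(0,1)$ be orthogonal to it, and extend $\varphi$ by zero. Taking $W=Pw$ with $w\in C_c^\infty(2,3)$, we see that $|x|^{-b}\varphi(-\log|x|)\in L^2(\R^N)$ vanishes on an annulus together with its fractional Laplacian. Such a function is zero by \cite[Theorem 1.2]{GSU}.

So the Volterra operator has some finite rank $r$ on $L^2(0,1)$. If we split $(0,1)$ into $r+1$ intervals, it becomes block triangular, and one of its diagonal blocks must vanish. Using skew-symmetry, we get $\un\bU(t)^TA\,\un\bU(t')=0$ for all $t,t'$ in an interval. The $\un{U_i}$ are linearly independent on this interval by Lemma \ref{lem:reg}(iii). Hence $A=0$.
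\end{proof}

\begin{lemma}\label{lem:hopf}
Let $W\in\cX\setminus\{0\}$ satisfy $W=T_AW$ and $\Pi_{A,W}\ge0$. Then $Q(W,P\rho)<0$.
\end{lemma}

\begin{proof}
Let $Z$ be as in \eqref{eq:Z}, where now $H=W$. The following estimates hold for small $y$, locally uniformly in $t_0$. By \eqref{eq:flat} and Lemma \ref{lem:reg}(i), $Z=O(y^{2s})$ in the disc of center $(t_0,y)$ and radius $y/2$. The interior gradient estimate gives $\partial_tZ(t_0,y)=O(y^{2s-1})$.

Since $S(\bU,Z)=\bS-\Psi A\un\bS(t_0)$, we have $R\bS-A\un\bS(t_0)=R\big(S(\bU,Z)-\un\bS(t_0)\big)$. By \eqref{eq:stream}, it follows that
\[
\wt W(t_0,y)=Z(t_0,y)-(\bU^TR)(t_0,y)\int_0^ya\,(\bU\partial_tZ-Z\partial_t\bU)(t_0,y')\dd y'.
\]
As $R$ is skew-symmetric, $(\bU^TR)(t_0,y)\,\bU(t_0,y')=O(y^\beta)$ for $y'\le y$. Also $\partial_t\bU=O(y^{\beta-1})$. Hence the last term is $O(y^{1+\beta})=o(e(y))$. From \eqref{eq:quot} we conclude that, in the sense of distributions,
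\[
\lim_{y\to0}\frac{\wt W(\cdot,y)}{e(y)}=-\partial_\nu W+q\,\un\bU^TA\,\un\bS=-MW.
\]
Since $\wt W\ge0$ near $\{y=0\}$, we get $MW\le0$. If $MW$ were zero, \eqref{eq:bdry} would give $\un\bS=0$ and $W=T_AW=0$. Therefore $Q(W,P\rho)=\int\rho\,MW<0$.
\end{proof}

\subsection{Positivity and the index}
The next lemma shows that positivity cannot be lost as long as the solutions converge.

\begin{lemma}\label{lem:closed}
Let $(A_k,W_k)\to(A,W)$ in $\cA\times\cX$, with $\Pi_{A_k,W_k}>0$ in $\overline\Sigma$ and $W-T_AW=P\rho$. Then $\inf\Pi_{A,W}/\rho>0$, and $I-T_A$ is invertible.
\end{lemma}

\begin{proof}
Clearly $\Pi:=\Pi_{A,W}\ge0$ and $\un\Pi=\rho$. By \eqref{eq:Prho}, \eqref{eq:ends} and Lemma \ref{lem:T}, there are $c,T>0$ with $\Pi\ge c\rho$ for $|t|\ge T$. Choose $\delta>0$ such that $\Pi>0$ for $y\le\delta$ and $D>0$ for $y\ge\pi/2-2\delta$.

In the latter region $\wt W\ge0$ is a non-trivial solution of \eqref{eq:moutard}, and $\Delta\log D$ is locally bounded up to the axis. By the strong maximum principle, $\wt W>0$ for $\pi/2-\delta\le y\le\pi/2$. This includes the axis: if $N\ge2$, then $\wt W$ is a $C^2$ solution across it in the variables $(x,z)$, while if $N=1$ we use Hopf's lemma and $\partial_y\wt W=\kappa\wt W$.

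Hence $\Pi>0$ on the boundary of the rectangle $[-T,T]\times[\delta,\pi/2-\delta]$. By Lemma \ref{lem:moutard}, the determinants $D$ associated with the $A_k$ never vanish, so they are positive. Thus \eqref{eq:super} gives $\Delta\log\Pi_{A_k,W_k}\le C$ in the rectangle, with $C$ independent of $k$. By the minimum principle, $\log\Pi_{A_k,W_k}$ is bounded below there, uniformly in $k$. This proves that $\inf\Pi/\rho>0$. In particular $D>0$ in $\overline\Sigma$.

Now let $W_1=T_AW_1$. The quotient $h:=\wt W_1/\wt W$ solves $\dive(a\wt W^2\nabla h)=0$. It vanishes for $y=0$ and as $|t|\to\infty$, and $\partial_yh=0$ on the axis. By the maximum principle, $h=0$. If $W_1$ were non-zero, Lemma \ref{lem:hopf} would apply to both $W_1$ and $-W_1$, which is absurd. So $I-T_A$ is injective, and it is invertible because $T_A$ is compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:index}]
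When $I-T_A$ is invertible, set
\[
W_A:=(I-T_A)^{-1}P\rho,\qquad F(A):=Q(W_A,P\rho).
\]
The matrices $A\in\cA$ for which $I-T_A$ is invertible and $\inf\Pi_{A,W_A}/\rho>0$ form an open set containing $0$. Let $\cO$ be the connected component of $0$, and let $p:=\ind(\V)$.

\emph{Step 1: $F(A_k)\to-\infty$ if $\cO\ni A_k\to A\in\partial\cO$.} If a subsequence of $W_{A_k}$ were bounded, a further subsequence would converge, by compactness of $T_A$. Lemma \ref{lem:closed} would then give $A\in\cO$. Hence $\|W_{A_k}\|\to\infty$. Again by compactness, the sequence $W_{A_k}/\|W_{A_k}\|$ is relatively compact. Each of its limit points $W$ satisfies the assumptions of Lemma \ref{lem:hopf}, so that $Q(W,P\rho)<0$. The claim follows.

\emph{Step 2: for $A\in\cO$, the form $Q^A:=Q((I-T_A)\cdot,\cdot)$ has index at most $p$ on $\cX$.} This holds for $A=0$. For $A'$ close to $A$, the operator $\Xi:=(I-T_A)^{-1}(I-T_{A'})$ is close to $I$ and symmetric with respect to $Q^A$. The same holds for its square root, defined by the binomial series, and $Q^{A'}=Q^A(\Xi^{1/2}\cdot,\Xi^{1/2}\cdot)$. Thus the index is locally constant in $\cO$.

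\emph{Step 3: there is a linear functional $\ell$ on $\cA$ such that $\cO\cap\{\ell\le1\}$ is bounded.} Let $\mathcal L$ be the compact set of all limits of $A_k/|A_k|$ with $A_k\in\cO$ and $|A_k|\to\infty$. If $B\in\mathcal L$, the form $-Q(T_B\cdot,\cdot)=\lim Q^{A_k}/|A_k|$ has index at most $p$.

Suppose that $0$ lies in the convex hull of $\mathcal L$. Then, for some $B\in\mathcal L$, the matrix $-B$ is a finite positive combination of elements of $\mathcal L$. The index is subadditive, so both forms $\pm Q(T_B\cdot,\cdot)$ have finite index. Their rank is then finite, against Lemma \ref{lem:T}. Hence some linear functional $\ell$ is positive on $\mathcal L$, and this $\ell$ has the required property.

\emph{Step 4: conclusion.} By Steps 1 and 3, $F(A)+|A|^2$ is bounded above on $\cO\cap\{\ell\le1\}$, and for every $\tau>0$ the function
\[
F(A)+|A|^2-\tau\ell(A)
\]
attains its maximum on this set. If $\tau$ is large, its values on $\{\ell=1\}$ are smaller than its value at $0$. So it has a local maximum at some $A\in\cO$.

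For $B\in\cA$, let $\dot W_B:=(I-T_A)^{-1}T_BW_A$. Since $T_A$ and $T_B$ are $Q$-symmetric,
\[
\frac12\frac{\mathrm d^2}{\mathrm dr^2}\Big|_{r=0}F(A+rB)=Q\big((I-T_A)^{-1}T_B\dot W_B,P\rho\big)=Q(\dot W_B,T_BW_A)=Q^A(\dot W_B,\dot W_B).
\]
Therefore $Q^A(\dot W_B,\dot W_B)\le-|B|^2$ for all $B\in\cA$. The map $B\mapsto\dot W_B$ is linear, so $Q^A$ has index at least $\dim\cA$. By Step 2, $\dim\cA\le p$.
\end{proof}

\section{Point interactions with prescribed orders}\label{sec:points}

Let $f\in L^2(\R)$, and let $U\in\cE$ solve $Q_0(U,W)=\int f\,\un W$ for all $W\in\cE$. Expanding in the basis $(\phi_j)$, we find
\begin{equation}\label{eq:modes}
\int_0^{\pi/2}aU\phi_j\dd y=\frac{\phi_j(0)}{2\sigma_j}\,e^{-\sigma_j|\cdot|}*f,\qquad\un U=G*f,\qquad G(t):=\sum_{j\ge0}c_je^{-\sigma_j|t|},
\end{equation}
where $c_j:=\phi_j(0)^2/(2\sigma_j)>0$; compare \cite{Ao}. The trace inequality gives $\sum c_j/\sigma_j<\infty$. So $G$ is integrable, smooth away from $0$ and decreasing in $|t|$. Moreover,
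\[
C_k:=\sum_{j<k}c_j<G(0^+)\le+\infty\quad\text{for every }k\ge0.
\]
To distinct points $t_1,\dots,t_n$ and to $d\in\R^n$ we associate a quadratic form and linear functionals on $\R^n$:
\begin{equation}\label{eq:points}
B(x,x):=\sum_kd_kx_k^2+\sum_{k\ne l}G(t_k-t_l)x_kx_l,\qquad\ell_i(x):=\sum_ke^{\sigma_it_k}x_k.
\end{equation}

Fix an integer $j_*$ which bounds all the finite sets $J$ considered below. A \emph{model} is a symmetric form $B$ on a finite dimensional space, together with linear functionals $\ell_0,\dots,\ell_{j_*}$. It has \emph{type} $J$ if $\ker B$ has a basis $(f_j)_{j\in J}$ such that
\begin{equation}\label{eq:type}
\ell_i(f_j)=0\quad\text{for }i<j,\qquad\ell_j(f_j)\ne0.
\end{equation}

Consider the models close to a given one of type $J$. For them $B$ is non-degenerate on $E_0:=\bigcap_{j\in J}\ker\ell_j$, and the $B$-orthogonal complement of $E_0$ has a unique basis $(f_j)_{j\in J}$ with $\ell_i(f_j)=\delta_{ij}$ for $i\in J$. We call it the \emph{normalized basis}. For $j\in J$ and $0\le i\le j$ we put
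\[
\Phi_{ij}:=B(f_i,f_j)\quad\text{if }i\in J,\qquad\Phi_{ij}:=\ell_i(f_j)\quad\text{if }i\notin J.
\]
The map $\Phi$ is smooth and has $n(J):=\sum_{j\in J}(j+1)$ components. It vanishes exactly at the models of type $J$, and these have the same signature as the given one.

A smooth family of models with $n(J)$ parameters is \emph{regular of type $J$} at a point if, at that point, it has type $J$ and the differential of $\Phi$ is invertible. Let dots denote first variations, and let $(f_j)$ be any basis as in \eqref{eq:type}. Then $\dot\Phi=0$ if and only if there are vectors $\dot f_j$ with
\begin{equation}\label{eq:lin}
\dot Bf_j+B\dot f_j=0,\qquad\dot\ell_i(f_j)+\ell_i(\dot f_j)=0\quad\text{for }i<j.
\end{equation}
Indeed, the solvability of \eqref{eq:lin} is invariant under triangular changes of basis, so we may use the normalized one. If $\dot\Phi=0$, its variation solves \eqref{eq:lin}. Conversely, we may add to a solution $\dot f_j$ any combination of the $f_l$ with $l\ge j$. We can thus arrange that the second equation holds for all $i\in J$ as well. Then $(\dot f_j)$ is the variation of the normalized basis, and $\dot\Phi=0$.

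By \eqref{eq:lin}, regularity is not affected by parameter-dependent changes of coordinates, by rescaling the $\ell_i$, or by adding a non-degenerate orthogonal summand. By the inverse function theorem, it persists at a nearby point under $C^1$-small perturbations of the family.

\begin{proposition}\label{prop:points}
Let $p\ge\sum_{j\in J}j$ and $n:=p+\#J$. There are $t_1,\dots,t_n$ and $d^0\in\R^n$, with $d_k^0<G(0^+)$ for all $k$, such that the family \eqref{eq:points} with parameters $d_1,\dots,d_{n(J)}$ is regular of type $J$ at $d^0$. At $d^0$ the form $B$ is positive semidefinite of rank $p$.
\end{proposition}

\begin{proof}
We first treat the case $n=n(J)$, by induction on $n(J)$. The empty set requires no points. Given $J'\ne\emptyset$, let $k:=\min J'$. Let $J$ be obtained from $J'$ by replacing $k$ with $k-1$ if $k>0$, and by deleting $k$ if $k=0$. Then $n(J')=n(J)+1$. We take a configuration for $J$, and we add a point $T\gg1$ with diagonal entry $\delta$.

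\emph{Step 1: the limit family.} Let $B,\ell_i,E_0$ and the normalized basis $f_j=f_j(d)$ refer to the old points. As new parameters we use $\delta$ and
\[
X_{ij}:=e^{(\sigma_i+\sigma_j)T}B(f_i,f_j)\quad(i,j\in J),\qquad Y_{ij}:=e^{(\sigma_j-\sigma_i)T}\ell_i(f_j)\quad(j\in J,\ i\notin J,\ i<j).
\]
Here $\Phi$ is a local diffeomorphism and all the exponential factors diverge. So, as $T\to\infty$, $d$ tends to the constant $d^0$ in $C^1_{\rm loc}$, as a function of $(X,Y)$. We complete $Y$ to a matrix $\R^J\to\R^{j_*+1}$ by setting $Y_{ij}:=\delta_{ij}$ for $i\in J$ and $Y_{ij}:=0$ for $i>j$.

The coupling with the new point is $g:=\sum_{i\ge0}c_ie^{-\sigma_iT}\ell_i$. Let $h\in E_0$ solve $B(h,\cdot)=-g$ on $E_0$, so that $h=O(e^{-\sigma_0T})$. The enlarged form is positive definite on $E_0$, and the orthogonal complement of $E_0$ consists of the vectors
\[
\Big(\sum_{j\in J}\xi_je^{\sigma_jT}f_j+\tau h,\ \tau\Big),\qquad(\xi,\tau)\in\R^J\times\R.
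\]
We restrict the enlarged model to this complement and multiply its $i$-th functional by $e^{-\sigma_iT}$. The terms containing $h$, or $e^{(\sigma_j-\sigma_i)T}$ with $i>j$, disappear as $T\to\infty$. Hence the resulting family converges in $C^1_{\rm loc}$ to the one with form and functionals
\begin{equation}\label{eq:limit}
\xi\cdot X\xi+2\tau\,c\cdot Y\xi+\delta\tau^2,\qquad(Y\xi)_i+\tau,
\end{equation}
where $c:=(c_0,\dots,c_{j_*})$. It suffices to find a point with $\delta=C_k$ at which \eqref{eq:limit} is positive semidefinite and regular of type $J'$.

\emph{Step 2: a point of type $J'$.} For $l\in J'$ define $w^l\in\R^{j_*+1}$ by
\[
w^l_i:=-1\quad(i<l),\qquad w^l_l:=(C_l-C_k)/c_l,\qquad w^l_i:=0\quad(i>l).
\]
Then $c\cdot w^l=-C_k$. If $l>k$, the last non-zero entry of $w^l$ has index $l$. That of $w^k$ has index $k-1$, unless $k=0$, in which case $w^k=0$. Hence the span of the $w^l$ is the range of exactly one matrix $Y$ of the above form. We write $w^l=Y\xi^l$; the vectors $\xi^l$ span $\R^J$.

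Let $\delta:=C_k$. If $k>0$, choose $X$ so that the form in \eqref{eq:limit} is $\delta^{-1}(c\cdot Y\xi+\delta\tau)^2$. If $k=0$, then $Y^Tc=0$, and the choice $X=0$ makes the form vanish. In both cases the kernel has dimension $\#J'$ and contains the vectors $(\xi^l,1)$. At $(\xi^l,1)$ the $i$-th functional vanishes for $i<l$, and it equals $(C_{l+1}-C_k)/c_l>0$ for $i=l$. So the type is $J'$.

\emph{Step 3: regularity.} Let $(\dot X,\dot Y,\dot\delta)$ and $(\dot\xi^l,\dot\tau^l)$ satisfy \eqref{eq:lin}. Adding multiples of the $(\xi^j,1)$ with $j\ge l$, we may assume that $\dot\xi^l_j=0$ for $j>l$ and that $\dot\tau^l=0$. Put $\dot w^l:=\dot Y\xi^l+Y\dot\xi^l$. Its entries with $i>l$ vanish by the form of $Y$, and so does $\dot w^k_k$, because $k\notin J$. Its entries with $i<l$ vanish by the second equation in \eqref{eq:lin}.

The last row of the first equation in \eqref{eq:lin} now reads $c_l\dot w^l_l+\dot\delta=0$. For $l=k$ this gives $\dot\delta=0$, and then $\dot w^l=0$ for all $l$. The entries with $i\in J$ give $\dot\xi^l=0$, whence $\dot Y=0$. The remaining rows give $\dot X\xi^l=0$, that is, $\dot X=0$. This completes the induction.

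\emph{Step 4: larger values of $p$.} Add a point $-T$, with the fixed diagonal entry $c_0\in(0,G(0^+))$. As $T\to\infty$, the family converges in $C^1$ to $(B\oplus c_0,\ell_i\oplus0)$. This family is regular of type $J$, and its form is positive semidefinite with rank larger by one. We repeat this as many times as needed.
\end{proof}

\begin{remark}
For $J=\{1\}$ one can take the points $0$ and $T\gg1$, with $d^0=G(T)(e^{-\sigma_0T},e^{\sigma_0T})$. The kernel is spanned by $(1,-e^{-\sigma_0T})$. If $s=1$, the Green function is a single exponential, so that $d_2^0=G(0)$. The strict inequality $d^0_2<G(0^+)$, which we need in order to replace the points by a potential, is where non-locality enters.
\end{remark}

\section{Optimal multiplicity}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We know that $\ind(\V)$ and $\dim K$ are finite. By Lemma \ref{lem:origin}(ii), $\cG$ contains arbitrarily many functions of at most exponential growth which are linearly independent modulo $K$. A non-zero element of $K$ of infinite order could be paired with each of them in Proposition \ref{prop:index}, and the index would be infinite. Hence all orders are finite. By Lemma \ref{lem:origin}(i), $\dim(K_l/K_{l+1})\le1$ for all $l\ge0$, where $K_0:=K$. So $K$ has a basis $(U_j)_{j\in J}$, where $J:=J(\V)$ and $U_j$ has order $j$.

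For $j\in J$, set $\theta_j:=-\sigma_j$. For each $i\notin J$ with $0\le i<\max J$, fix $\theta_i\in(\sigma_i,\sigma_{i+1})$. For $l=i+1$, the lower bound in Lemma \ref{lem:origin}(ii) equals $\#(\{0,\dots,i\}\setminus J)$. We can therefore choose, one after the other, functions $U_i\in\cG$ with $[U_i]=O(e^{\theta_it})$ which are linearly independent modulo $K$.

Now $\theta_i+\theta_j<0$ whenever $j\in J$ and $0\le i<j$. There are $\sum_{j\in J}j$ such pairs, and Proposition \ref{prop:index} gives \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $t_1,\dots,t_n$ and $d^0$ from Proposition \ref{prop:points}. Let $(d_1,\dots,d_{n(J)})$ vary in a small closed ball around its value at $d^0$, the other entries of $d$ being fixed. Let $0\le\chi\in C_c^\infty(-1,1)$ have integral $1$, and set
\[
\chi_k(t):=\eps^{-1}\chi\big((t-t_k)/\eps\big)\quad(1\le k\le n),\qquad\chi_0(t):=e^{-\cosh t}.
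\]
There is $c>0$ such that, for all small $\eps$, we have $G*\chi_k-d_k\ge G(2\eps)-d_k\ge c$ on the support of $\chi_k$, for $1\le k\le n$. We define
\begin{equation}\label{eq:potential}
v:=\sum_{k=1}^n\frac{\chi_k}{G*\chi_k-d_k}+\eta^2\chi_0,\qquad\V(x):=|x|^{-2s}v(-\log|x|).
\end{equation}
The choices $\eta=0$ and $\eta=\eps$ give the two kinds of potentials in the statement. It remains to choose $\eps$ and $d$.

\emph{Step 1: a Birman--Schwinger form.} For $h=(h_0,\dots,h_n)\in\bigoplus_kL^2(\chi_k\dd t)$, put
\[
f_h:=\eta\chi_0h_0+\sum_{k\ge1}\chi_kh_k,\qquad\Theta(h):=\int\chi_0h_0^2+\sum_{k\ge1}\int\chi_k(G*\chi_k-d_k)h_k^2 .
\]
Both diagonal blocks of the form $Q_0(U,U)-2\int f_h\un U+\Theta(h)$ are coercive. Minimizing in $h$ gives $Q(U,U)$, with $f_h=v\un U$. Minimizing in $U$ gives $-\mathcal B(h)$, where
\[
\mathcal B(h):=\int f_h\,(G*f_h)-\Theta(h).
\]
Hence $\ind(\V)$ is the index of $-\mathcal B$, and $K$ is isomorphic to $\ker\mathcal B$, with $f_h=v\un U$. By \eqref{eq:modes} and Lemma \ref{lem:origin}(i), the order of $U\in K$ is the first $i$ for which $\int e^{\sigma_it}f_h\dd t\ne0$.

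\emph{Step 2: reduction to the points.} For $k\ge1$ write $h_k=x_k+h_k^\perp$, where $x_k:=\int\chi_kh_k$, and let $h^\perp:=(h_0,h_1^\perp,\dots,h_n^\perp)$. The terms of $\mathcal B$ which involve only $h_k$ add up to
\[
d_kx_k^2-\frac12\iint\big(G(t-t')-d_k\big)\chi_k(t)\chi_k(t')\big(h_k^\perp(t)-h_k^\perp(t')\big)^2\dd t\dd t'.
\]
The interaction of $h_k$ with $h_l$, for distinct $k,l\ge1$, is $G(t_k-t_l)x_kx_l+O(\eps)\|h\|^2$. The terms containing $\eta$ are $O(\eps^{1/2})\|h\|^2$, because $G\in L^1$ and $\|\chi_kh_k\|_{L^2(\R)}\le C\eps^{-1/2}\|h\|$. Altogether, with $B$ and $\ell_i$ as in \eqref{eq:points},
\begin{equation}\label{eq:reduction}
\mathcal B(h)=B(x,x)-\mathcal R(h^\perp)+O(\eps^{1/2})\|h\|^2,\qquad\int e^{\sigma_it}f_h=\ell_i(x)+O(\eps)\|h\|,
\end{equation}
where $\mathcal R$ is a quadratic form with $\mathcal R(h^\perp)\ge\min\{c,1\}\|h^\perp\|^2$.

So $\mathcal B$ is uniformly negative definite on $\{x=0\}$. The $\mathcal B$-orthogonal complement of this subspace is a graph over $x$, on which $\|h^\perp\|\le C\eps^{1/2}|x|$. Restricting $\mathcal B$ and the functionals $\int e^{\sigma_it}f_h$ to the graph, we obtain a model on $\R^n$. It depends continuously on $d$, and it converges to \eqref{eq:points} uniformly in $d$ as $\eps\to0$.

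For the limit family, $\Phi$ is a local diffeomorphism which vanishes at $d^0$. By Brouwer degree, for small $\eps$ there is a value of $d$ at which the restricted model has type $J$ and exactly $p$ positive eigenvalues. By Step 1, $J(\V)=J$ and $\ind(\V)=p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $m$ be the multiplicity of $E_k$. The potential $\V+E_k$ satisfies \eqref{H}, and its form domain is $H^s_{\rm rad}(\R^N)$. Its radial Morse index is the number of radial eigenvalues smaller than $E_k$, hence at most $k-1$. Theorem \ref{thm:1} gives
\[
0+1+\dots+(m-1)\le k-1,
\]
which is the stated bound.

Conversely, let $m(m-1)/2\le k-1$. We repeat the previous proof with $\lambda=0$, $\eta=0$, $J=\{0,\dots,m-1\}$, $p=k-1$ and the same potential \eqref{eq:potential}, but we replace $(-\Delta)^s$ by $(-\Delta)^s-E$, where $E<0$. Only the term $\int f_h(G*f_h)$ of $\mathcal B$ changes. Since $N>2s$, we have
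\[
|\xi|^{-2s}-(|\xi|^{2s}-E)^{-1}\to0\quad\text{in }L^1(\R^N)+L^\infty(\R^N)\quad\text{as }E\to0^-.
\]
Thus the two inverse operators are close in norm on $L^2$ of any fixed annulus. If $|E|$ is small, depending on $\eps$, then \eqref{eq:reduction} still holds. We obtain a value of $d$ for which $(-\Delta)^s-\V-E$ has radial nullity $m$ and radial index $k-1$. This means that $E_k=E$ has multiplicity $m$.
\end{proof}

\end{document}
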